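\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{tm}{Theorem}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[tm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[tm]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Mp}{\mathcal{M}_+}
\newcommand{\N}{\mathbb{N}}
\newcommand{\gin}{g^{\mathrm{in}}}
\newcommand{\pa}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\numberwithin{tm}{section}
\numberwithin{equation}{section}

\begin{document}
\title{On the non-uniqueness of weak solutions\\ in the theory of weak turbulence\\ for the nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the global weak solutions of Escobedo and Vel\'azquez to the isotropic weak turbulence equation for the cubic Schr\"odinger equation are not unique. A finite measure on the nonnegative integers is the initial datum of more than one solution if and only if it has a condensate and at least one other atom. In that case exactly one solution stays on the integers, while another is supported on the whole half line for every positive time. The latter leaves the integers at the rate $t^6$, which we show to be the largest possible. Vanishing noise and the classical limit of the Nordheim equation both lead only to solutions of this second kind. We also obtain non-uniqueness for data with incommensurable frequencies, and uniqueness for data that are generic in the sense of Baire.
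\end{abstract}

\section{Introduction}
In a system of many weakly interacting waves, resonances slowly redistribute mass and energy among the frequencies. Weak turbulence theory models this process by a kinetic equation (cf.~\cite{DNPZ92}, \cite{N11}). For the cubic Schr\"odinger equation in three dimensions, the kinetic equation has been derived rigorously for as long as its solution stays regular (cf.~\cite{DH23}). Regular solutions can however blow up, and a condensate, i.e.~a Dirac mass at frequency zero, can appear in finite time (cf.~\cite{EV15}). A global theory therefore has to work with measures. This paper is about whether the kinetic equation still determines the evolution in that setting.\\

For an isotropic spectrum $f=f(t,\omega)$, with $\omega=|k|^2$, the equation reads
\begin{equation}\label{eq:wte}
\partial_tf_1=\frac12\iint\frac{\min_i\sqrt{\omega_i}}{\sqrt{\omega_1}}\big[(f_1+f_2)f_3f_4-(f_3+f_4)f_1f_2\big]\dd\omega_3\dd\omega_4,
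\end{equation}
where $f_i=f(t,\omega_i)$, and where the four frequencies are nonnegative and satisfy $\omega_1+\omega_2=\omega_3+\omega_4$. In terms of the mass distribution $g=\sqrt\omega f$, its weak form is
\begin{equation}\label{eq:formal}
\partial_t\int\varphi g\,\dd\omega=\frac12\iiint\frac{\min_i\sqrt{\omega_i}}{\sqrt{\omega_1\omega_2\omega_3}}\big[\varphi_3+\varphi_4-\varphi_1-\varphi_2\big]g_1g_2g_3\,\dd\omega_1\dd\omega_2\dd\omega_3.
\end{equation}
For smooth $\varphi$ the kernel extends continuously to $[0,\infty)^3$, so \eqref{eq:formal} makes sense for measures with a condensate.

Escobedo and Vel\'azquez \cite{EV15} constructed global solutions of \eqref{eq:formal} and described their long time behaviour. They left uniqueness open, and to our knowledge it has remained so. The available positive results avoid the condensate. Uniqueness holds up to blow-up in weighted $L^\infty$ and $L^2$ spaces (cf.~\cite{GIT20}), and for a model with a simplified kernel (cf.~\cite{M16}). For the closely related Nordheim equation, Lu \cite{L14} proved it as long as the moment of order $-\frac12$ is finite. Solutions that start on the positive integers stay there (cf.~\cite[Lm.~3.8]{EV15}), and the resulting system of differential equations is studied in \cite{DG24}. In the presence of a condensate, local classical solutions of a three-wave approximation are constructed in \cite{E25}, and the long time behaviour of measure solutions of the Nordheim equation is described in \cite{CL19} and \cite{LL26}.

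We show that uniqueness fails, already for the datum $\delta_0+\delta_1$. It is known that one gets different evolutions by changing the weak formulation so that the condensate does not interact (cf.~\cite{EV15}). Here all solutions satisfy the same formulation \eqref{eq:formal}, and they all conserve mass and energy.\\

Our starting point is the work of Kierkels and Vel\'azquez \cite{KV15}. They isolate the interactions in which exactly one of the three factors in \eqref{eq:formal} is the condensate. If the condensate has unit mass, these contribute
\begin{equation}\label{eq:quad}
\frac12\iint_{(0,\infty)^2}\frac{g_1g_2}{\sqrt{\omega_1\omega_2}}\big[\varphi(\omega_1+\omega_2)+\varphi(|\omega_1-\omega_2|)-2\varphi(\omega_1\vee\omega_2)\big]\dd\omega_1\dd\omega_2.
\end{equation}
The bracket is a second difference. A convex test function adapted to one scale therefore gives a quadratic term with a sign. In \cite{KV15} this is iterated over a geometric sequence of scales, with summable waiting times, to show that mass reaches the origin instantaneously. We run such an iteration in the opposite direction, and show that a perturbation at an arbitrarily small scale becomes macroscopic instantaneously.

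Heuristically, the mechanism is the following. Perturb $\delta_0+\delta_1$ by a small spectrum $f$. By \eqref{eq:quad}, a low frequency $\omega$ interacts with the atom at $1$ to create sidebands at $1\pm\omega$, and these interact with the atom to create more mass at $\omega$. To leading order,
\begin{equation}\label{eq:heur}
\partial_tf(1\pm\omega)=f(\omega),\qquad\sqrt\omega\,\partial_tf(\omega)=f(1+\omega)+f(1-\omega).
\end{equation}
The growth rate $\sqrt2\,\omega^{-1/4}$ is unbounded as $\omega\to0$. A mass $A$ at frequencies of order $R$ also interacts with itself, at a rate $A/R$, so the growth should saturate when $A\sim R^{3/4}$. The saturated scale then seeds the next larger one. Since the times $R^{1/4}$ are summable over small dyadic scales, this process can start from $R=0$. At time $t$ it should have reached $R\sim t^4$, with an energy of order $t^7$ in the low frequencies.

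The picture of errors that travel from small to large scales in finite time goes back to Lorenz \cite{L69}. Instabilities have been used to obtain non-uniqueness in fluid mechanics, for instance in \cite{JS15} and \cite{ABC22}. Unlike these two works, our proof needs neither a self-similar profile nor any spectral analysis.

\subsection{Preliminary definitions and notation}
\begin{df}
We write $\Mp$ for the finite nonnegative Borel measures on $[0,\infty)$, with the topology of convergence against bounded continuous functions. This topology is induced by the bounded Lipschitz distance, for which $\Mp$ is complete. Convergence in $C([0,\infty):\Mp)$ is locally uniform in time. We write $\pa\varphi g=\int\varphi\,\dd g$, we denote by $\|\cdot\|$ the total variation norm, and we set $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$.
\end{df}
\begin{df}\label{df:K}
Given a point of $[0,\infty)^3$, let $x\leq y\leq z$ be its coordinates in increasing order, and set $h=y-x$ and $w=x+y-z$. For a function $\varphi$ let
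\[
\Delta_h\varphi(z):=\varphi(z+h)+\varphi(z-h)-2\varphi(z).
\]
We define $\K_\varphi:=0$ if $y=0$, and otherwise
\begin{equation}\label{eq:K}
\K_\varphi:=\frac{\Delta_h\varphi(z)}{\sqrt{yz}}+\sqrt{\frac wx}\;\frac{\varphi(w)+\varphi(z)-\varphi(x)-\varphi(y)}{\sqrt{yz}},
\end{equation}
where the second term is present only if $w>0$. For $g\in\Mp$ we put
\[
\Q(\varphi,g):=\frac16\iiint_{[0,\infty)^3}\K_\varphi\,\dd g^{\otimes3}.
\]
\end{df}
\begin{rk}\label{rk:order}
We always have $x\leq z-h\leq z+h\leq y+z$. If $w>0$, then $w\leq x$ and $z<2y$.
\end{rk}
\begin{rk}
Summing the kernel in \eqref{eq:formal} over the three choices of $\omega_3$ among $x,y,z$ gives \eqref{eq:K}, so the right hand side of \eqref{eq:formal} is $\Q(\varphi,g)$. This symmetrization is taken from \cite[Prop.~2.22]{EV15}. The part of $\Q(\varphi,g)$ that comes from $\{x=0<y\}$ is $g(\{0\})$ times \eqref{eq:quad}.
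\end{rk}

\subsection{Notion of weak solution}
\begin{df}\label{df:sol}
A {\em weak solution} with initial datum $g_0$ is a map $t\mapsto g_t$ in $C([0,\infty):\Mp)$ such that
\begin{equation}\label{eq:weak}
\pa\varphi{g_t}-\pa\varphi{g_0}=\int_0^t\Q(\varphi,g_s)\dd s\quad\text{for all }t\geq0,\ \varphi\in C_c^2([0,\infty)).
\end{equation}
\end{df}
Time dependent test functions can be added in the usual way. Up to a factor $2$ in time, these are the weak solutions with interacting condensate of \cite[Sec.~2.1]{EV15}, in the case of finite mass. We also need to allow a small source.
\begin{df}\label{df:delta}
Let $\delta\in[0,1]$. We call $g\in C([0,\infty):\Mp)$ a {\em $\delta$-solution} if \eqref{eq:weak} holds with $\Q(\varphi,g_s)+\pa\varphi{S_s}$ in place of $\Q(\varphi,g_s)$, where $(S_s)$ is a measurable family of signed measures with
\begin{equation}\label{eq:source}
\pa1{S_s}=0,\qquad\|S_s\|\leq\delta^7,\qquad S_s\geq-(1+\sqrt\omega)\,g_s.
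\end{equation}
\end{df}
A weak solution is thus a $\delta$-solution for every $\delta$.

\subsection{Statement of main results}
We measure the distance of $g\in\Mp$ to the integers by
\[
N(g):=\pa dg,\qquad d(\omega):=\operatorname{dist}(\omega,\mathbb Z).
\]
The main class of data consists of those $\gin\in\Mp$ for which
\begin{equation}\label{eq:data}
\supp\gin\subset\N_0,\qquad\gin(\{0\})>0,\qquad\gin(\N)>0.
\end{equation}
We say that a weak solution $g$ with such a datum is {\em broadened} if $\supp g_t=[0,\infty)$ for all $t>0$, and if there is a constant $c>0$ such that $N(g_t)\geq ct^6$ for all $t\in[0,1]$.

\begin{tm}[Non-uniqueness]\label{tm:main}
Let $\gin\in\Mp$ be supported in $\N_0$. If \eqref{eq:data} fails, there is exactly one weak solution with datum $\gin$. If \eqref{eq:data} holds, the weak solutions with this datum have the following properties.
\begin{enumerate}
\item[(i)] Exactly one of them, denoted by $\bar g$, is supported in $\N_0$ at all times.
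\item[(ii)] At least one of them is broadened.
\item[(iii)] All of them satisfy $N(g_t)\leq Ct^6$ for $t\geq0$, with $C$ depending only on $\gin$.
\item[(iv)] For each $\tau\geq0$, one of them equals $\bar g$ on $[0,\tau]$ and has support $[0,\infty)$ at all later times.
\end{enumerate}
\end{tm}

The solution $\bar g$ is the one obtained by solving a system of ordinary differential equations for the atoms. It is not the one that natural perturbations select. Besides noise in the datum, we consider the Nordheim equation for bosons,
\begin{equation}\label{eq:nord}
\partial_tf_1=\frac12\iint\frac{\min_i\sqrt{\omega_i}}{\sqrt{\omega_1}}\big[(\varepsilon+f_1+f_2)f_3f_4-(\varepsilon+f_3+f_4)f_1f_2\big]\dd\omega_3\dd\omega_4,
\end{equation}
where $1/\varepsilon$ is the typical occupation number. Its weak form is recalled in Subsection \ref{sec:sel}.

\begin{tm}[Selection of broadened solutions]\label{tm:sel}
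Let $\gin$ satisfy \eqref{eq:data}, and let $(g^\varepsilon)_{\varepsilon\in(0,1)}$ be a family of one of the following two kinds.
\begin{enumerate}
\item[(a)] Each $g^\varepsilon$ is a weak solution with datum $\gin+\varepsilon\sigma$, where $\sigma\in\Mp$ satisfies
\begin{equation}\label{eq:noise}
\sigma([R,2R])\geq R^m\quad\text{for some }m>0\text{ and all small }R>0.
\end{equation}
\item[(b)] The first moment of $\gin$ is finite, and each $g^\varepsilon$ is a measure solution of \eqref{eq:nord} with datum $\gin$ that conserves mass and energy.
\end{enumerate}
Then $(g^\varepsilon)$ has limit points in $C([0,\infty):\Mp)$ as $\varepsilon\to0$, and each of them is a broadened weak solution with datum $\gin$.
\end{tm}

The frequencies of the atoms need not be commensurable.
\begin{tm}[Incommensurable frequencies]\label{tm:dio}
For Lebesgue almost every $\beta>0$ and all $m_0,m_1,m_2>0$, there is more than one weak solution with datum $m_0\delta_0+m_1\delta_1+m_2\delta_\beta$.
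\end{tm}

Finally we describe the size of the set of data for which uniqueness holds.
\begin{cor}[Generic uniqueness]\label{cor:gen}
The data with exactly one weak solution form a dense $G_\delta$ subset of $\Mp$, whose complement is also dense. If $\gin$ satisfies \eqref{eq:data}, then both $\bar g$ and a broadened solution are limits of weak solutions with data in $C_c^\infty((0,\infty))$.
\end{cor}
\begin{rk}
Our examples have atoms. We do not decide whether a solution with bounded initial spectrum has a unique continuation after blow-up, nor whether measure solutions of \eqref{eq:nord} with fixed $\varepsilon>0$ are unique.
\end{rk}
Section \ref{sec:lat} treats the solutions that stay on a lattice. Section \ref{sec:broad} contains the main estimates, and the results above are deduced in Section \ref{sec:non}.

\section{Weak solutions on a lattice}\label{sec:lat}
This section consists of variants of known facts (cf.~\cite{EV15}, \cite{KV15}, \cite{L14}). We prove them in the form in which they are needed.

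\subsection{Basic properties}
\begin{lm}\label{lm:K}
If $\varphi$ has Lipschitz constant $L$, then
\begin{equation}\label{eq:lip}
|\K_\varphi|\leq2L\sqrt{y/z}\leq2L.
\end{equation}
If $\varphi$ is $C^2$ on $[0,y+z]$ with $|\varphi''|\leq D$ there, then $|\K_\varphi|\leq Dy$. If $\varphi$ is convex on $[0,y+z]$, then $\K_\varphi\geq0$. For $\varphi\in C_c^2([0,\infty))$ the function $\K_\varphi$ is bounded and continuous on $[0,\infty)^3$.
\end{lm}
\begin{proof}
Let $y>0$, and let $\Xi$ be the numerator of the last fraction in \eqref{eq:K}. Since $z-y=x-w$, we have $|\Delta_h\varphi(z)|\leq2Lh$ and $|\Xi|\leq2Lx$, which gives \eqref{eq:lip}. Similarly $|\Delta_h\varphi(z)|\leq Dh^2$ and $|\Xi|\leq D(x-w)(y-w)\leq Dxy$, and $h^2+xy\leq y^2$. For convex $\varphi$ both numerators are nonnegative, because $w\leq x\leq y\leq z$ and $w+z=x+y$. Continuity is clear where $x>0$. It follows from $|\Xi|\leq2Lx$ where $x=0<y$, and from $|\K_\varphi|\leq Dy$ where $y=0$.
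\end{proof}

\begin{lm}\label{lm:basic}
A $\delta$-solution $g$ satisfies its equation for all bounded Lipschitz test functions. Its mass is constant, and for $t\geq0$ and $\rho>0$ we have
\begin{equation}\label{eq:basic}
g_t(\{0\})\geq g_0(\{0\})-\delta^7t,\qquad g_t((\rho,\infty))\leq\pa{1\wedge\tfrac\omega\rho}{g_0}+\delta^7t.
\end{equation}
A weak solution also conserves the first moment, if it is initially finite.
\end{lm}
\begin{proof}
A bounded Lipschitz function is a pointwise limit of functions in $C_c^2([0,\infty))$ with bounded suprema and bounded Lipschitz constants. The first claim thus follows from \eqref{eq:lip} and dominated convergence. Taking $\varphi\equiv1$ gives conservation of mass.

For the convex function $\varphi=(1-\omega/\rho)_+$ we get $\pa\varphi{g_t}\geq\pa\varphi{g_0}-\delta^7t$. Letting $\rho\to0$ gives the first inequality in \eqref{eq:basic}, and subtracting from the mass gives the second. Lastly, for $\varphi=\omega\wedge\rho$ we have $|\K_\varphi|\leq2$, and $\K_\varphi\to0$ pointwise as $\rho\to\infty$.
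\end{proof}

\begin{lm}[Compactness]\label{lm:comp}
Let $g^n$ be $\delta_n$-solutions, with $\delta_n\to0$ and $g_0^n\to g_0$ in $\Mp$. Then a subsequence converges in $C([0,\infty):\Mp)$ to a weak solution with datum $g_0$.
\end{lm}
\begin{proof}
By \eqref{eq:basic} the sequence $(g_t^n)_n$ is tight for each $t$. By \eqref{eq:lip} and \eqref{eq:source} the maps $t\mapsto g^n_t$ are uniformly Lipschitz for the bounded Lipschitz distance. The Arzel\`a-Ascoli theorem gives a convergent subsequence. The product measures then converge too, and we can pass to the limit in the equation because $\K_\varphi$ is bounded and continuous.
\end{proof}

\subsection{Existence and uniqueness of lattice solutions}
By a {\em lattice} we mean the intersection of a set $\theta+\lambda\mathbb Z$, with $\theta\in\mathbb R$ and $\lambda>0$, with either $[0,\infty)$ or $(0,\infty)$.
\begin{pr}\label{pr:lat}
Let $g_0\in\Mp$ be supported in a lattice $\Gamma$. There is exactly one weak solution $\bar g$ with datum $g_0$ that is supported in $\Gamma$ at all times, and $\bar g_t\geq e^{-Ct}g_0$ for some $C$. If $0\notin\Gamma$, there is no other weak solution with this datum.
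\end{pr}
\begin{proof}
We may suppose that $M:=\|g_0\|>0$. Let $\gamma$ be the smallest positive element of $\Gamma$. If $x,y,z\in\Gamma$, then all points at which $\varphi$ is evaluated in \eqref{eq:K} lie in $\Gamma$, and $|\K_\varphi|\leq8\gamma^{-1}\sup|\varphi|$. For measures on $\Gamma$, equation \eqref{eq:weak} is therefore a differential equation $\dot g=Q(g)$ in $\ell^1(\Gamma)$, where $Q$ comes from a bounded trilinear map.

The negative terms in \eqref{eq:K} involve only $\varphi(x),\varphi(y),\varphi(z)$, so $Q(g)\geq-C\|g\|^2g$ for $g\geq0$. For large $\Lambda$, the Picard iteration for $\dot g+\Lambda g=Q(g)+\Lambda g$ thus preserves nonnegativity. Conservation of mass makes the unique local solution global, and the lower bound follows from that on $Q$.

Now let $0\notin\Gamma$, and let $g$ be any weak solution with datum $g_0$. Following \cite{L14}, we use the moment of order $-\frac12$. For $\varphi=(\omega+\varepsilon)^{-1/2}$ we claim that
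\begin{equation}\label{eq:neg}
\K_\varphi\leq4\varphi(x)\varphi(y)\varphi(z).
\end{equation}
If $y\geq\varepsilon$, this follows from $(yz)^{-1/2}\leq2\varphi(y)\varphi(z)$, together with $\Delta_h\varphi(z)\leq\varphi(x)$ and $\sqrt{w/x}\,\varphi(w)\leq\varphi(x)$. If $0<y<\varepsilon$, then $y/z\leq2\varepsilon/(z+\varepsilon)$, so \eqref{eq:lip} gives $\K_\varphi\leq\sqrt2\,\varepsilon^{-1}\varphi(z)$, and $\varepsilon^{-1}\leq2\varphi(x)\varphi(y)$.

Set $Y=M\gamma^{-1/2}$ and $\tau=\frac12Y^{-2}$. By \eqref{eq:neg} we have $\frac{\dd}{\dd t}\pa\varphi{g_t}\leq\frac23\pa\varphi{g_t}^3$. Integrating and letting $\varepsilon\to0$, we get $\pa{\omega^{-1/2}}{g_t}\leq2Y$ on $[0,\tau]$, and in particular $g_t(\{0\})=0$. The same holds for $\bar g$. If $|\psi|\leq\omega^{-1/2}$, then $|\K_\psi|\leq8(xyz)^{-1/2}$. Taking the supremum over such $\psi\in C_c^2((0,\infty))$ in the difference of the two equations gives
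\[
\|\omega^{-1/2}(g_t-\bar g_t)\|\leq16Y^2\int_0^t\|\omega^{-1/2}(g_s-\bar g_s)\|\,\dd s\quad\text{for }t\leq\tau.
\]
Hence $g=\bar g$ on $[0,\tau]$. Since $\tau$ depends only on $M$ and $\gamma$, the argument can be repeated.
\end{proof}
\begin{rk}\label{rk:exist}
Measures supported in lattices are dense in $\Mp$. Proposition \ref{pr:lat} and Lemma \ref{lm:comp} therefore give a weak solution for every datum in $\Mp$, in agreement with \cite{EV15}.
\end{rk}

\section{Instantaneous broadening}\label{sec:broad}
In this section we fix $M,\mu>0$ and $\ell\in\N$, and we set $U=[\ell-\frac12,\ell+\frac12]$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $M$, $\mu$ and $\ell$.
\begin{df}
A $\delta$-solution is {\em admissible} if
\[
\|g_0\|\leq M,\qquad g_0(\{0\})\geq3\mu,\qquad g_0(\{\ell\})\geq3\mu,\qquad N(g_0)\leq\delta^7.
\]
\end{df}
Let $T_0=\min\{1,\mu/(M^3+1)\}$. By \eqref{eq:basic}, and by \eqref{eq:lip} with $\varphi=(1-2|\omega-\ell|)_+$, every admissible $\delta$-solution satisfies
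\begin{equation}\label{eq:persist}
g_t(\{0\})\geq2\mu\quad\text{and}\quad g_t(U)\geq2\mu\quad\text{for }t\in[0,T_0].
\end{equation}
To measure the mass at frequencies of order $R$, we use the test functions
\[
a_R(\omega):=\phi(\omega/R),\qquad\phi(u):=\sin^2(u)\,\mathbf 1_{[-\pi,\pi]}(u).
\]
These vanish at the origin, so they do not see the condensate. The aim of the section is to show that a polynomially small perturbation suffices for broadening.
\begin{pr}\label{pr:broad}
Let $g^n$ be admissible $\delta_n$-solutions, with $0<\delta_n\to0$, that converge to a weak solution $g$. Suppose that for some $k>0$ and all $n$,
\begin{equation}\label{eq:seed}
\sup_{t\in[0,\delta_n]}\pa{a_{\delta_n^4}}{g^n_t}\geq\delta_n^k.
\end{equation}
Then $g$ is broadened.
\end{pr}
We first bound the energy of the low frequencies from above. We then prove that the growth predicted by \eqref{eq:heur} takes place at a given scale as long as certain damping rates are small. The upper bound lets us control these rates by the mass at the next larger scale, and this sets up the iteration.

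\subsection{An upper bound on $N(g_t)$, as $t^6$}
Let $E(g):=\int_{[0,1/2]}\omega\,\dd g$. We split $\{y>0\}$ into the regions
\[
\mathcal D_1=\{y\leq\tfrac18,\ z\leq\tfrac38\},\qquad\mathcal D_2=\{y\leq\tfrac18,\ z>\tfrac38\},\qquad\mathcal D_3=\{y>\tfrac18\}.
\]
In $\mathcal D_1$ only the values of $\varphi$ on $[0,\frac12]$ enter $\K_\varphi$. In $\mathcal D_2$ we have $w<0$ and $z-h>\frac14$. In $\mathcal D_3$ we have $(yz)^{-1/2}\leq8$.

\begin{pr}\label{pr:upper}
Let $g$ be an admissible $\delta$-solution and let $I(t):=\delta^7+\int_0^tN(g_s)\dd s$. Then for $t\in[0,T_0]$,
\begin{equation}\label{eq:upper}
E(g_t)\leq CI(t),\qquad I(t)\leq C(t+\delta)^7,\qquad N(g_t)\leq C(t+\delta)^6.
\end{equation}
\end{pr}
\begin{proof}
We may assume that $\delta>0$, since the case $\delta=0$ follows by a limit. Fix a smooth $\zeta$ with values in $[0,1]$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$. For $\kappa\in(0,\frac1{12}]\cup\{1\}$ let $\psi_\kappa=(\omega\wedge\kappa)\zeta$. Then $0\leq\psi_\kappa\leq3d$, and $\psi_\kappa''$ is bounded on $[\frac14,\infty)$, uniformly in $\kappa$.

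The function $d$ is even and subadditive, so each of $d(z+h)$, $d(z-h)$ and $d(w)$ is at most $d(x)+d(y)+d(z)$. In $\mathcal D_3$, both $\K_d$ and $\K_{\psi_\kappa}$ are therefore at most $72(d(x)+d(y)+d(z))$. In $\mathcal D_2$ we have $\K_{\psi_\kappa}\leq Cy^{3/2}\leq Cd(y)$, and $\K_d\leq4\sqrt y$ by \eqref{eq:lip}. In $\mathcal D_1$ we have $\K_d=\K_{\psi_1}=0$, and $\K_{\psi_\kappa}\leq0$ by concavity. If moreover $\kappa\leq\frac1{12}$, $x=0$ and $y,z\in(\kappa,\frac32\kappa]$, then
\[
\K_{\psi_\kappa}=\frac{z-y-\kappa}{\sqrt{yz}}\leq-\frac13.
\]
With $H(g):=\int_{[0,1/8]}\sqrt\omega\,\dd g$ we thus obtain
\begin{gather*}
\Q(d,g_s)\leq CN(g_s)+CH(g_s),\qquad\Q(\psi_1,g_s)\leq CN(g_s),\\
\Q(\psi_\kappa,g_s)\leq CN(g_s)-\tfrac16g_s(\{0\})\,g_s\big((\kappa,\tfrac32\kappa]\big)^2\quad\text{for }\kappa\leq\tfrac1{12}.
\end{gather*}
We integrate in time, using \eqref{eq:source}, \eqref{eq:persist} and $\psi_\kappa\geq0$. This gives $E(g_t)\leq CI(t)$, as well as
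\begin{gather}
N(g_t)\leq CI(t)+C\int_0^tH(g_s)\dd s,\label{eq:NH}\\
\int_0^tg_s\big((\kappa,\tfrac32\kappa]\big)^2\dd s\leq CI(t)\quad\text{for }\kappa\leq\tfrac1{12}.\label{eq:flux}
\end{gather}
Estimate \eqref{eq:flux} is a localized form of the bound behind \cite[Lm.~3.11, Lm.~3.13]{KV15}.

Now let $\kappa_j=\frac18(\frac23)^j$ and $\rho=\sqrt{tI(t)}$. By \eqref{eq:flux} and Cauchy-Schwarz on the one hand, and by the bound on $E$ on the other,
\[
\int_0^tg_s((\kappa_j,\kappa_{j-1}])\dd s\leq C\min\{\rho,\rho^2/\kappa_j\}\quad\text{for }j\geq1.
\]
We multiply by $\sqrt{\kappa_{j-1}}$ and sum separately over $\kappa_j\leq\rho$ and $\kappa_j>\rho$, which gives $\int_0^tH(g_s)\dd s\leq C\rho^{3/2}$. Then \eqref{eq:NH} becomes
\begin{equation}\label{eq:ode}
I'(t)=N(g_t)\leq CI(t)+C(tI(t))^{3/4}.
\end{equation}
Hence $(I^{1/4})'\leq CI^{1/4}+Ct^{3/4}$, and Gronwall's lemma yields $I^{1/4}\leq C(\delta^{7/4}+t^{7/4})$. Inserting this in \eqref{eq:ode} proves the bound on $N$.
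\end{proof}

The same splitting shows that $N$ is almost monotone.
\begin{lm}\label{lm:mono}
A weak solution with mass at most $M$ satisfies $N(g_s)\leq CN(g_t)$ for $0\leq s\leq t\leq1$.
\end{lm}
\begin{proof}
Let $\varphi=|\sin\pi\omega|$, so that $2d\leq\varphi\leq\pi d$. We claim that $\K_\varphi\geq-C(\varphi(x)+\varphi(y)+\varphi(z))$. In $\mathcal D_1$ we have $|\K_\varphi|\leq\pi^2y\leq C\varphi(y)$ by Lemma \ref{lm:K}. In $\mathcal D_2$ we use
\[
\varphi(z+h)+\varphi(z-h)\geq2\varphi(z)\cos\pi h\geq(2-\pi^2y^2)\varphi(z).
\]
In $\mathcal D_3$ we drop the positive terms of \eqref{eq:K}. It follows that $e^{Ct}\pa\varphi{g_t}$ is nondecreasing.
\end{proof}

\subsection{Exponential growth at a single scale}
A test function that singles out one scale cannot be convex. The next lemma is our substitute for convexity. It bounds the negative part of a second difference of $\phi$ by $\phi$ itself, so that all losses will be linear in the quantity being estimated.
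\begin{lm}\label{lm:phi}
For all $u,v\in\mathbb R$,
\begin{equation}\label{eq:phi}
\Delta_v\phi(u)\geq\phi(v)\mathbf 1_{\{|u|\leq1/2\}}-2(1\wedge v^2)\phi(u).
\end{equation}
\end{lm}
\begin{proof}
By symmetry let $u,v\geq0$. We first prove \eqref{eq:phi} without the first term on the right. This is trivial if $v\geq1$ or $\phi(u)=0$. Otherwise $u\pm v\in(-1,\pi+1)$, where $\sqrt\phi\geq\sin$, so
\[
\sqrt{\phi(u+v)}+\sqrt{\phi(u-v)}\geq2\sin u\cos v\geq0.
\]
Hence $\phi(u+v)+\phi(u-v)\geq2\phi(u)\cos^2v\geq2(1-v^2)\phi(u)$.

It remains to consider $u\leq\frac12$ and $v<\pi$. If $u+v\leq\pi$, then $\Delta_v\phi(u)=2\cos(2u)\sin^2v\geq\phi(v)$. If $u+v>\pi$, then $v>1$ and $\frac\pi2<v-u\leq v$, so that $\phi(u-v)\geq\phi(v)$, and \eqref{eq:phi} follows.
\end{proof}

We denote the translates of $a_R$ by $b_{R,\xi}(\omega):=\phi((\omega-\xi)/R)$. The losses will be expressed through the weights
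\[
p_R(\omega):=(\omega/R)^{3/2}\mathbf 1_{[0,2\pi R]}(\omega),\qquad q_R(\omega):=\omega^{-1/2}\big(1\wedge(\omega/R)^2\big),\quad q_R(0):=0.
\]
Note that $q_R\leq R^{-1/2}$ and $q_R\leq R^{-3/2}\omega$.

Suppose that $b=b_{R,\xi}$ vanishes on $[0,\gamma]$, with $\gamma>0$. We apply \eqref{eq:phi} to the first term of \eqref{eq:K}, recalling that $h\leq y$, and we drop $b(w)+b(z)$ from the second. For $y>0$ this gives
\begin{equation}\label{eq:bump}
\K_b\geq\frac{a_R(h)}{\sqrt{yz}}\mathbf 1_{\{|z-\xi|\leq R/2\}}-\frac2{\sqrt\gamma}\,q_R(y)b(z)-\frac1\gamma\big(b(x)+b(y)\big).
\end{equation}

We can now prove a nonlinear version of \eqref{eq:heur}. The atom at $\ell$ may spread or disappear, so we use sidebands around every point of
\[
J_R:=[\ell-\tfrac14R,\ell+\tfrac14R].
\]
\begin{lm}\label{lm:system}
Let $g\in\Mp$ with $\|g\|\leq M$, and let $R\in(0,\frac1{16}]$. Then
\begin{equation}\label{eq:Qa}
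\begin{split}
\Q(a_R,g)&\geq c\,g(\{0\})\int_{J_R}\pa{b_{R,\xi}}g\,g(\dd\xi)\\
&\quad-C\big(R^{-1}\pa{p_R}g+\pa{q_R}g^2\big)\pa{a_R}g,
\end{split}
\end{equation}
and for every $\xi\in J_R$,
\begin{equation}\label{eq:Qb}
\Q(b_{R,\xi},g)\geq\frac c{\sqrt R}\,g(\{0\})\,g(J_R)\pa{a_R}g-C\big(1+\pa{q_R}g\big)\pa{b_{R,\xi}}g.
\end{equation}
\end{lm}
\begin{proof}
We drop the index $R$ from $a$, $b$, $p$ and $q$. The function $a$ vanishes on $[\frac12,\infty)$, and for $\xi\in J_R$ the function $b_\xi$ is supported in $U$. We claim that
\begin{equation}\label{eq:Ka}
\K_a\geq-C\big(R^{-1}p(y)a(z)+R^{-1}p(z)a(y)+q(y)q(z)a(x)\big).
\end{equation}
If $z\leq\frac\pi8R$, then $\K_a\geq0$, because $a$ is convex on $[0,\frac\pi4R]$. Let then $z>\frac\pi8R$ and $y>0$. By \eqref{eq:phi}, the first term of \eqref{eq:K} is at least
\[
-2(yz)^{-1/2}(y/R)^2a(z)\geq-CR^{-1}p(y)a(z),
\]
where we used that $y\leq\pi R$ if $a(z)\neq0$. The second term is present only if $y>\frac12z>\frac\pi{16}R$, and it is at least $-(yz)^{-1/2}(a(x)+a(y))$. In this range $(yz)^{-1/2}\leq Cq(y)q(z)$. If in addition $a(y)\neq0$, then $z\in(\frac\pi8R,2\pi R)$, so that $(yz)^{-1/2}\leq CR^{-1}p(z)$. This proves \eqref{eq:Ka}.

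On the set where $x=0$ and $y,z\in U$ we have $\K_a=a(z-y)/\sqrt{yz}$. This set contributes at least
\[
\frac{g(\{0\})}{2(\ell+1)}\iint_{U^2}\phi\Big(\frac{\omega-\xi}R\Big)g(\dd\omega)g(\dd\xi)
\]
to $\Q(a,g)$. Restricting $\xi$ to $J_R$, and using \eqref{eq:Ka} outside this set, we get \eqref{eq:Qa}.

For \eqref{eq:Qb} we integrate \eqref{eq:bump} with $\gamma=\frac12$. The first term in \eqref{eq:bump} is nonnegative. If $x=0<y\leq\pi R$ and $z\in J_R$, then $|z-\xi|\leq\frac12R$, and that term is at least $cR^{-1/2}a(y)$.
\end{proof}

\begin{lm}[Amplification]\label{lm:amp}
There are constants $c_1,C_1>0$, depending only on $M$, $\mu$ and $\ell$, with the following property. Let $R\in(0,\frac1{16}]$, and let $g$ be a $\delta$-solution with mass at most $M$ such that for all $t\in[t_1,t_2]$,
\begin{equation}\label{eq:amphyp}
g_t(\{0\})\geq\mu,\qquad g_t(J_R)\geq\mu,\qquad1+R^{-1}\pa{p_R}{g_t}+\pa{q_R}{g_t}^2\leq\nu.
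\end{equation}
Then
\[
\pa{a_R}{g_{t_2}}\geq\tfrac12\exp\big((c_1R^{-1/4}-C_1\nu)(t_2-t_1)\big)\pa{a_R}{g_{t_1}}.
\]
\end{lm}
\begin{proof}
The functions $A(t)=\pa{a_R}{g_t}$ and $B_\xi(t)=\pa{b_{R,\xi}}{g_t}$, with $\xi\in J_R$, are nonnegative and Lipschitz. By Lemma \ref{lm:system} and the last condition in \eqref{eq:source}, almost everywhere in $[t_1,t_2]$ we have
\[
A'\geq c_1\inf_{\xi\in J_R}B_\xi-C_1\nu A,\qquad B_\xi'\geq c_1R^{-1/2}A-C_1\nu B_\xi.
\]
Let $u(t)=e^{C_1\nu(t-t_1)}A(t)$. The second inequality shows that $e^{C_1\nu(t-t_1)}B_\xi(t)\geq c_1R^{-1/2}\int_{t_1}^tu$ for all $\xi$ and $t$. The first one then gives
\[
u(t)\geq u(t_1)+c_1^2R^{-1/2}\int_{t_1}^t\int_{t_1}^su(\tau)\,\dd\tau\,\dd s.
\]
By iteration, $u(t)\geq u(t_1)\cosh(c_1R^{-1/4}(t-t_1))$.
\end{proof}

\subsection{A lower bound that passes from one scale to the next}
\begin{lm}\label{lm:step}
For every $\Lambda\geq1$ there are constants $K\geq1$ and $\eta,r_0>0$, depending only on $\Lambda$, $M$, $\mu$ and $\ell$, with $2Kr_0\leq T_0$ and the following property. If $g$ is an admissible $\delta$-solution with $\delta>0$, and
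\[
\alpha(r):=r^{-3}\sup_{t\in[0,Kr]}\pa{a_{r^4}}{g_t},
\]
then
\begin{equation}\label{eq:step}
\alpha(2r)\geq\min\{\eta,\Lambda\alpha(r)\}\quad\text{for all }r\in[\delta,r_0].
\end{equation}
\end{lm}
\begin{proof}
Fix $K\geq1$ such that $2^{-14}e^{c_1K/2}\geq\Lambda$. We will choose $\eta$ and $r_0$ in terms of $K$, and the constants $C$ below do not depend on any of these three numbers. We require that $2Kr_0\leq T_0$, so that $R:=r^4\leq\frac1{16}$.

Suppose that $\alpha(2r)<\eta$, and let $t\in[0,2Kr]$. Then $t+\delta\leq3Kr$, and by Proposition \ref{pr:upper},
\begin{equation}\label{eq:three}
\pa{a_{16R}}{g_t}\leq8\eta r^3,\qquad E(g_t)\leq CK^7r^7,\qquad N(g_t)\leq CK^6r^6.
\end{equation}
Since $\sin u\geq\frac12u$ on $[0,\frac\pi8]$, we have
\begin{equation}\label{eq:compare}
a_R(\omega)\leq(\omega/R)^2\leq2^{10}a_{16R}(\omega)\quad\text{for }\omega\in[0,2\pi R].
\end{equation}
As $2\pi R\leq\frac12$, Cauchy-Schwarz now gives
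\[
R^{-1}\pa{p_R}{g_t}\leq R^{-1}\big(R^{-1}E(g_t)\big)^{1/2}\big(2^{10}\pa{a_{16R}}{g_t}\big)^{1/2}\leq CK^{7/2}\eta^{1/2}r^{-1}.
\]
From \eqref{eq:three}, \eqref{eq:persist} and the fact that $d\geq\frac14R$ on $U\setminus J_R$, we also get
\begin{align*}
\pa{q_R}{g_t}&\leq R^{-3/2}E(g_t)+\sqrt2M\leq CK^7r+\sqrt2M,\\
g_t(J_R)&\geq2\mu-4R^{-1}N(g_t)\geq2\mu-CK^6r^2.
\end{align*}
If $\eta$ and $r_0$ are small enough, then \eqref{eq:amphyp} thus holds on $[0,2Kr]$ with $\nu=c_1/(2C_1r)$. By Lemma \ref{lm:amp},
\[
\pa{a_R}{g_{t+Kr}}\geq\tfrac12e^{c_1K/2}\pa{a_R}{g_t}\quad\text{for all }t\in[0,Kr].
\]
By \eqref{eq:compare} we have $a_{16R}\geq2^{-10}a_R$ everywhere. Hence $\alpha(2r)\geq2^{-14}e^{c_1K/2}\alpha(r)\geq\Lambda\alpha(r)$.
\end{proof}

\subsection{End of the proof of Proposition \ref{pr:broad}}
We need one more observation, on the propagation of the support (compare \cite[Lm.~3.5]{EV15}).
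\begin{lm}\label{lm:supp}
Let $g$ be a weak solution with $g_0(\{0\})>0$, and let $\Sigma_t=(0,\infty)\cap\supp g_t$. If $s<t$, then $\Sigma_s\subset\Sigma_t$ and $\Sigma_s+\Sigma_s\subset\Sigma_t$.
\end{lm}
\begin{proof}
Let $\omega_*>0$ lie outside $\Sigma_t$, and let $b=b_{R,\omega_*-R}$. Then $b(\omega_*)>0$. For small $R$, the function $b$ vanishes on $[0,\frac12\omega_*]$ and $\pa b{g_t}=0$. By \eqref{eq:bump} there is a constant $C_b$ for which $e^{C_b\tau}\pa b{g_\tau}$ is nondecreasing. Hence $\pa b{g_\tau}=0$ for all $\tau\leq t$, which proves the first inclusion.

For these $\tau$ the negative terms of $\K_b$ vanish $g_\tau^{\otimes3}$-almost everywhere, so
\[
\Q(b,g_\tau)\geq\frac12g_0(\{0\})\iint_{(0,\infty)^2}\frac{b(\omega_1+\omega_2)}{\sqrt{\omega_1\omega_2}}\,g_\tau(\dd\omega_1)g_\tau(\dd\omega_2).
\]
If $\omega_*\in\Sigma_s+\Sigma_s$, then the right hand side is positive for all $\tau\in[s,t]$, by the first inclusion. This contradicts $\pa b{g_t}=\pa b{g_s}=0$.
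\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:broad}]
Here the constants may also depend on $k$. We apply Lemma \ref{lm:step} with $\Lambda=2^{k+1}$, and we write $\alpha_n$ for the function associated with $g^n$. By \eqref{eq:seed} we have $\alpha_n(\delta_n)\geq\delta_n^k$. Iterating \eqref{eq:step}, we find for $r=2^j\delta_n\leq r_0$, with $j\in\N_0$, that
\[
\alpha_n(r)\geq\min\{\eta,\Lambda^j\delta_n^k\}=\min\{\eta,r^{k+1}/\delta_n\}.
\]
Fix $t\in(0,Kr_0]$. For large $n$ there is a number $r_n$ of this form in $(\frac t{2K},\frac tK]$, and $r_n^{k+1}/\delta_n\to\infty$. For large $n$ there is therefore a time $s_n\leq t$ with
\begin{equation}\label{eq:sat}
\pa{a_{r_n^4}}{g^n_{s_n}}\geq\eta r_n^3.
\end{equation}
Since $a_R\leq R^{-1}\omega\mathbf 1_{[0,1/2]}$ for $R\leq\frac1{16}$, we get $E(g^n_{s_n})\geq\eta r_n^7\geq ct^7$. The first inequality in \eqref{eq:upper} then gives
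\[
\delta_n^7+\int_0^tN(g^n_s)\dd s\geq ct^7.
\]
We let $n\to\infty$ and use Lemma \ref{lm:mono}, to obtain $N(g_t)\geq ct^6$ for $t\leq Kr_0$. Another application of that lemma extends the bound to $t\leq1$.

Along a subsequence, $r_n$ and $s_n$ converge, and we can pass to the limit in \eqref{eq:sat}. Thus for every $t\in(0,Kr_0]$, some $\Sigma_s$ with $s\leq t$ meets $(0,\pi t^4]$. Since these sets increase with time, $\inf\Sigma_s=0$ for every $s>0$. Now let $0<s<t$. Applying Lemma \ref{lm:supp} on a subdivision of $[s,t]$, we see that $\Sigma_t$ contains all positive integer multiples of every element of $\Sigma_s$. It is thus dense in $[0,\infty)$, and $\supp g_t=[0,\infty)$.
\end{proof}

\section{Non-uniqueness of weak solutions}\label{sec:non}
\subsection{Data supported in the integers}\label{sec:sel}
The weak form of \eqref{eq:nord} is obtained by adding to $\Q(\varphi,g_s)$ the term
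\begin{equation}\label{eq:S}
\pa\varphi{S_s}=\frac\varepsilon2\iint_{[0,\infty)^2}\int_0^{\omega_1+\omega_2}V\,\big[\varphi(\omega_3)-\varphi(\omega_1)\big]\dd\omega_3\;g_s(\dd\omega_1)g_s(\dd\omega_2).
\end{equation}
Here $V=\min_i\sqrt{\omega_i}/\sqrt{\omega_1\omega_2}$, which is read as $(\omega_1\vee\omega_2)^{-1/2}$ if one of $\omega_1,\omega_2$ is zero. Lu \cite{L04} proved that for every datum with finite mass and energy this equation has a global measure solution that conserves both. His normalization is related to ours by $g_t=\varepsilon F_{\varepsilon^2t/2}$. We use this result only to know that the families in Theorem \ref{tm:sel}(b) exist.

\begin{proof}[Proof of Theorem \ref{tm:sel}]
Choose $\ell\in\N$ and $\mu>0$ such that $\gin(\{0\})$ and $\gin(\{\ell\})$ are at least $3\mu$, and let $M=\|\gin\|+1$. We show that for small $\varepsilon$ the function $g^\varepsilon$ is an admissible $\delta$-solution, with $\delta^7$ a fixed multiple of $\varepsilon$, and that it satisfies \eqref{eq:seed}. The theorem then follows from Lemma \ref{lm:comp} and Proposition \ref{pr:broad}. The constants in this proof may depend on $\gin$ and $\sigma$.

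In case (a) let $\delta^7=\varepsilon\|\sigma\|$ and $R=\delta^4$. Admissibility is clear. Since $\phi\geq\frac12$ on $[1,2]$, we have $\pa{a_R}{g_0^\varepsilon}\geq\frac12\varepsilon R^m\geq\delta^{4m+8}$ for small $\varepsilon$.

In case (b) let $\mathcal E=\pa\omega\gin$, so that $\pa{\sqrt\omega}{g^\varepsilon_t}\leq\sqrt{M\mathcal E}$. From $V\leq(\omega_1\vee\omega_2)^{-1/2}$ we get $\int V\dd\omega_3\leq\sqrt{\omega_1}+\sqrt{\omega_2}$. The loss part of \eqref{eq:S} is therefore at most $\frac\varepsilon2(M\sqrt\omega+\sqrt{M\mathcal E})g^\varepsilon_s$, and the gain part has the same total mass as the loss part. So for small $\varepsilon$, \eqref{eq:source} holds with $\delta^7=2\varepsilon M\sqrt{M\mathcal E}$, and $g^\varepsilon$ is admissible.

Let again $R=\delta^4$. In the gain part we keep only $\omega_1=0$ and $\omega_2\in U$. By \eqref{eq:persist}, for $t\leq T_0$ this part is at least $c\varepsilon$ times Lebesgue measure on $(0,\frac12)$. We insert this in the equation, together with \eqref{eq:Qa} and the crude bounds $p_R\leq C$ and $q_R\leq R^{-1/2}$, and we find
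\[
\frac\dd{\dd t}\pa{a_R}{g_t^\varepsilon}\geq c\varepsilon R-CR^{-1}\pa{a_R}{g_t^\varepsilon}.
\]
At time $t=R\leq\delta$ this gives $\pa{a_R}{g_t^\varepsilon}\geq c\varepsilon R^2\geq\delta^{16}$, if $\varepsilon$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
If $\gin(\{0\})=0$, we apply Proposition \ref{pr:lat} with $\Gamma=\N$. If $\gin(\N)=0$, then every weak solution is constant in time, by \eqref{eq:basic} and conservation of mass.

Suppose that \eqref{eq:data} holds. Part (i) is Proposition \ref{pr:lat} with $\Gamma=\N_0$. Part (ii) follows from Remark \ref{rk:exist} and Theorem \ref{tm:sel}(a), with $\sigma$ the Lebesgue measure on $[0,1]$. Part (iii) is Proposition \ref{pr:upper} with $\delta=0$ if $t\leq T_0$, and for later times it follows from $N(g_t)\leq\|\gin\|$. For (iv), the measure $\bar g_\tau\geq e^{-C\tau}\gin$ again satisfies \eqref{eq:data}. We can thus continue $\bar g|_{[0,\tau]}$ by a broadened solution with datum $\bar g_\tau$.
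\end{proof}

\subsection{Data with incommensurable frequencies}
For general data the upper bound of Proposition \ref{pr:upper} is not available. We can do without it if we use widely separated scales and give up the sharp exponent.
\begin{pr}\label{pr:general}
Let $\gin\in\Mp$ be any measure with atoms at $0$ and at $1$. There is a weak solution $g$ with datum $\gin$ such that
\begin{equation}\label{eq:loud}
\sup_{t\in[0,\rho]}\pa{a_\rho}{g_t}\geq\rho^{15}\quad\text{for all small }\rho>0.
\end{equation}
\end{pr}
\begin{proof}
Let $\ell=1$ and $M=\|\gin\|+1$, and let $3\mu$ be the smaller of the masses of the two atoms. Let $\sigma$ be the Lebesgue measure on $[0,1]$. By Lemma \ref{lm:comp} it suffices to prove \eqref{eq:loud} for weak solutions $g$ with datum $\gin+\varepsilon\sigma$, in a range $\rho\leq\rho_0$ that does not depend on $\varepsilon\in(0,1)$.

Suppose that $\pa{a_\rho}{g_t}\leq\rho^{15}$ on $[0,\rho]$ for some $\rho\leq\rho_0$, and set $R=\rho^5$. For $t\leq\rho$ we have $\int_{[0,\rho]}\omega^2\dd g_t\leq4\rho^{17}$, so by H\"older's inequality $\int_{[0,\rho]}\omega^{3/2}\dd g_t\leq C\rho^{51/4}\leq CR^{5/2}$. For small $\rho_0$ this gives
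\[
R^{-1}\pa{p_R}{g_t}\leq C,\qquad\pa{q_R}{g_t}\leq CR^{1/2}+M\rho^{-1/2}\leq C\rho^{-1/2}.
\]
Let $R'=R/20$ and $b=b_{R',1-R'}$. This function is supported in $J_R$, and $b(1)=\sin^21>\frac12$. By \eqref{eq:bump} and $q_{R'}\leq400q_R$ we have $\Q(b,g_t)\geq-C\rho^{-1/2}\pa b{g_t}$. Hence $g_t(J_R)\geq\frac32\mu e^{-C\sqrt\rho}\geq\mu$ for $t\leq\rho$.

Thus \eqref{eq:amphyp} holds on $[0,\rho]$ with $\nu=C/\rho$, which is much smaller than $R^{-1/4}=\rho^{-5/4}$. We apply Lemma \ref{lm:amp} with $t_1\in[0,R]$ and $t_2=\rho$. Since $\pa{a_R}{g_\rho}\leq M$, for small $\rho_0$ we obtain
\begin{equation}\label{eq:down}
\sup_{t\in[0,R]}\pa{a_R}{g_t}\leq2M\exp\big(-\tfrac14c_1R^{-1/20}\big)\leq R^{15}.
\end{equation}
Our assumption therefore holds with $R$ in place of $\rho$. By induction \eqref{eq:down} holds for $R=\rho^{5^j}$ and all $j\in\N$. For large $j$ this contradicts $\pa{a_R}{g_0}\geq\frac\pi2\varepsilon R$.
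\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:dio}]
By the Borel-Cantelli lemma, for almost every $\beta$ there is a constant $c>0$ such that
\[
|k_1+k_2\beta|\geq c\,(|k_1|+|k_2|)^{-2}\quad\text{for all }(k_1,k_2)\in\mathbb Z^2\setminus\{0\}.
\]
For such $\beta$ we construct a solution that violates \eqref{eq:loud}, using an exponential weight that decreases in time, as in theorems of Cauchy-Kovalevskaya type. The constants may now depend on the datum.

Let $\Gamma=(\mathbb Z+\beta\mathbb Z)\cap[0,\infty)$, and for $\omega=k_1+k_2\beta\in\Gamma$ let $n(\omega)=1+|k_1|+|k_2|$. Then $\omega^{-1/2}\leq Cn(\omega)$ for $\omega>0$. For $j\geq2$ we multiply $\K_\varphi$ by the indicator of the set where $n(x),n(y),n(z)\leq j$. As in Proposition \ref{pr:lat}, this gives a system of differential equations on the finite set $\{n\leq3j\}$, with a global nonnegative solution $g^j$ that has the prescribed datum.

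For $t\leq1/\lambda$ let $X_i(t)=\pa{n^ie^{(1-\lambda t)n}}{g^j_t}$. At each of the points $z\pm h$ and $w$ that occur in \eqref{eq:K}, the value of $n$ is at most $n(x)+n(y)+n(z)$. Also $(yz)^{-1/2}\leq Cn(x)n(y)n(z)$ if $y>0$. Dropping the negative terms of \eqref{eq:K}, we get
\[
X_1'\leq(C_2X_1^2-\lambda)X_2,
\]
with $C_2$ independent of $j$ and $\lambda$. The number $X_1(0)$ does not depend on $j$ or $\lambda$ either. If we take $\lambda=2C_2X_1(0)^2$, then $X_1$ is nonincreasing, so
\begin{equation}\label{eq:quiet}
\pa{e^{n/2}}{g^j_t}\leq X_1(0)\quad\text{for }t\leq T:=1/(2\lambda).
\end{equation}
The measures $g^j_t$ thus lie in a compact subset of $\ell^1(\Gamma)$, and their time derivatives are bounded in $\ell^1(\Gamma)$ by $C\pa n{g^j_t}^3\leq C$. A subsequence converges in $C([0,T]:\ell^1(\Gamma))$. The limit $g$ satisfies \eqref{eq:quiet}, and it satisfies \eqref{eq:weak} on $[0,T]$ because $\K_\varphi$ is bounded. We continue it to all times by Remark \ref{rk:exist}.

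On $\Gamma\cap(0,\pi\rho]$ we have $n\geq c\rho^{-1/2}$. Hence $\pa{a_\rho}{g_t}\leq C\exp(-c\rho^{-1/2})$ for $t\leq T$, and $g$ differs from the solution in Proposition \ref{pr:general}.
\end{proof}

\subsection{Generic uniqueness and approximation by smooth data}
The first part of the next proof is the category argument of Orlicz \cite{O32} for ordinary differential equations.
\begin{proof}[Proof of Corollary \ref{cor:gen}]
Fix a bounded metric on $C([0,\infty):\Mp)$, and let $D(g_0)$ be the diameter of the set of weak solutions with datum $g_0$. By Lemma \ref{lm:comp} the function $D$ is upper semicontinuous, so $\{D=0\}=\bigcap_j\{D<1/j\}$ is a $G_\delta$ set. By Proposition \ref{pr:lat} it contains all measures supported in a set $\lambda\N$, and these are dense.

If $g$ is a weak solution and $\lambda>0$, then the images of the measures $g_{t/\lambda}$ under $\omega\mapsto\lambda\omega$ again form a weak solution. By Theorem \ref{tm:main}, uniqueness thus fails for every measure on a set $\lambda\N_0$ that has a condensate and another atom. These measures are dense as well.

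Let $\mathcal S$ be the closure of the set of weak solutions with data in $C_c^\infty((0,\infty))$. By Lemma \ref{lm:comp}, every datum has at least one solution in $\mathcal S$. Choosing such solutions in Theorem \ref{tm:sel}(a), we find a broadened solution in $\mathcal S$. Next, the translate of $\gin$ by $\theta\in(0,1)$ has a unique weak solution, by Proposition \ref{pr:lat}. This solution must lie in $\mathcal S$, and it is supported in $\theta+\N_0$. Any limit point as $\theta\to0$ is a weak solution with datum $\gin$ that is supported in $\N_0$, so it equals $\bar g$. Hence $\bar g\in\mathcal S$.
\end{proof}

\end{document}
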